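# A matrix-free proof of the rank bound for twisted Hochschild homology of quantum flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matassa proved that the second Hochschild homology of a quantum full flag manifold, twisted by the modular automorphism, has dimension at least the rank. We give a short proof from the Hopf algebra axioms. On the flag algebra the twist is the square of the antipode, so weight-zero cycles with trivial coefficients lift to twisted cycles. The fact that the antipode fixes $aS(a)$ supplies such cycles, and the commutators $[E_i,F_i]$ detect them.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$. Let $\mathbb C_q[G/T]$ be its quantum full flag manifold and $\theta$ the modular automorphism. Definitions are in §2.

**Theorem** (Matassa [M1]). $\dim HH_2^\theta(\mathbb C_q[G/T])\ge r$.

**Previous results.** Hadfield [H] computed the homology in rank one, where this group has dimension one. Krähmer [K1] detected its generator with the cocycle $\varepsilon\otimes F\otimes E$.

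The only proof I know in general rank is that of [M1]. It builds matrix units from unitary representations and forms projections from them. It then determines their quantum traces and modular behaviour, and applies a modified Chern character. The main work is to pair the resulting cycles with the cocycles $\varepsilon\otimes F_i\otimes E_i$, which takes nine lemmas and propositions [M1, §6]. The sequel [M2] proves non-vanishing for generalized flag manifolds by quoting that computation.

**What is new.** The contribution is a simpler proof. We work with coefficients in $\mathbb C$, where a 2-cycle is just a quadratic relation in the algebra. Formula (6) below produces such a relation from a single diagonal matrix coefficient $a$. Its $i$-th pairing is $a(K_i^{-1}[E_i,F_i])$. The argument uses no projections, matrix units, quantum traces, $*$-structure, Chern character or normalized complex. No result of [M1] or [M2] is assumed.

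**What is borrowed.** The cocycles are those of [K1, M1]. The lifting formula in Step 1 appears for Hopf algebras in Khalkhali–Rangipour [KR]. It belongs to the reduction method of Feng–Tsygan [FT], which Krähmer [K2] extended to coideal subalgebras. He also noted that $\theta=S^2$ on the quantum sphere. The tensor $S(a_{(1)})\otimes a_{(2)}$ is familiar from connections on quantum homogeneous bundles [BM]. Everything needed from these sources is proved below.

The whole proof is §3. Section 4 contains two complements, and §5 compares the proof with that of [M1].

## 2. Conventions

We follow the conventions of [M1]. Let $\alpha_i$ be the simple roots, $\omega_i$ the fundamental weights and $2\rho$ the sum of the positive roots. Let $q\in\mathbb C^\times$, put $q_i=q^{(\alpha_i,\alpha_i)/2}$, and assume $q_i^2\ne1$ for all $i$.

The Hopf algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$. The $K_i$ commute and are group-like. Dropping a fixed index $i$ from the generators, we have

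$$KEK^{-1}=q_i^2E,\qquad KFK^{-1}=q_i^{-2}F,\qquad EF-FE=\frac{K-K^{-1}}{q_i-q_i^{-1}},$$

$$\Delta E=E\otimes K+1\otimes E,\qquad \Delta F=F\otimes1+K^{-1}\otimes F,$$

$$S(E)=-EK^{-1},\qquad S(F)=-KF.$$

Also $S^2(X)=K_{2\rho}XK_{2\rho}^{-1}$, where $K_{2\rho}=\prod K_i^{n_i}$ for $2\rho=\sum n_i\alpha_i$.

The Hopf algebra $A=\mathbb C_q[G]\subset U^*$ is spanned by the matrix coefficients of finite-dimensional weight modules. In Sweedler notation,

$$(xy)(X)=x(X_{(1)})\,y(X_{(2)}),\qquad x_{(1)}(X)\,x_{(2)}(Y)=x(XY),$$

$$\varepsilon(x)=x(1),\qquad S(x)=x\circ S.$$

It is the sum of the weight spaces

$$A_{\lambda,\mu}=\{x\in A:\ x(K_iX)=q^{(\alpha_i,\lambda)}x(X),\ \ x(XK_i)=q^{(\alpha_i,\mu)}x(X)\ \text{ for all } i,X\}.$$

These obey the usual rules, which are immediate from the definitions:

$$A_{\lambda,\mu}A_{\lambda',\mu'}\subset A_{\lambda+\lambda',\mu+\mu'},\qquad S(A_{\lambda,\mu})\subset A_{-\mu,-\lambda},\qquad \Delta A_{\lambda,\mu}\subset\sum_\nu A_{\lambda,\nu}\otimes A_{\nu,\mu}.\tag{1}$$

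If $a\in A_{\lambda,\lambda}$, then $a(K_iXK_i^{-1})=a(X)$, and therefore

$$S^2(a)=a,\qquad a(E_i)=a(F_i)=0.\tag{2}$$

We need one fact from representation theory: each $\omega_k$ is a weight of a finite-dimensional $U$-module. One can take the module $V(\omega_k)$ of highest weight $\omega_k$, specializing its integral form if $q$ is a root of unity [L]. A diagonal matrix coefficient of this module is an element $a_k\in A_{\omega_k,\omega_k}$ with $\varepsilon(a_k)=1$.

The flag algebra and the modular automorphism are

$$B=\mathbb C_q[G/T]=\{x\in A:\ x(XK_i)=x(X)\text{ for all }i,X\}=\sum_\lambda A_{\lambda,0},$$

$$\theta(x)(X)=x(K_{2\rho}XK_{2\rho}).$$

For $x\in B$, both $\theta(x)(X)$ and $S^2(x)(X)$ equal $x(K_{2\rho}X)$. Hence

$$\theta=S^2\quad\text{and}\quad\varepsilon\circ\theta=\varepsilon\qquad\text{on }B.\tag{3}$$

Finally, $HH^\theta_\bullet(B)$ is the homology of the complex $C_n=B^{\otimes(n+1)}$ with boundary $\mathrm b=\sum_{j=0}^n(-1)^jd_j$. For $j<n$, the face $d_j$ multiplies the factors $x_j$ and $x_{j+1}$ of $x_0\otimes\dots\otimes x_n$. The last face is

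$$d_n(x_0\otimes\dots\otimes x_n)=\theta(x_n)x_0\otimes x_1\otimes\dots\otimes x_{n-1}.$$

## 3. Proof of the theorem

### Step 1. Reduction to trivial coefficients

Call a tensor *balanced* if it lies in $\sum_\nu A_{-\nu,0}\otimes A_{\nu,0}\subset B\otimes B$. For $x,y\in A$ define

$$\begin{aligned}
\partial(x\otimes y)&=\varepsilon(x)y-xy+\varepsilon(y)x,\\
\ell(x)&=S(x_{(1)})\otimes x_{(2)},\\
\Phi(x\otimes y)&=S(x_{(1)}y_{(1)})\otimes x_{(2)}\otimes y_{(2)}.
\end{aligned}$$

Here $\partial$ is the Hochschild boundary with coefficients in $\mathbb C$. By (1), $\Phi$ maps balanced tensors into $B^{\otimes3}$. By the counit axiom,

$$(\varepsilon\otimes\mathrm{id}\otimes\mathrm{id})\,\Phi=\mathrm{id}.\tag{4}$$

For balanced $x\otimes y$, equation (3) and the antipode axioms give

$$\begin{aligned}
d_0\Phi(x\otimes y)&=S(y_{(1)})S(x_{(1)})x_{(2)}\otimes y_{(2)}=\varepsilon(x)\,\ell(y),\\
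d_1\Phi(x\otimes y)&=S(x_{(1)}y_{(1)})\otimes x_{(2)}y_{(2)}=\ell(xy),\\
d_2\Phi(x\otimes y)&=S^2(y_{(2)})S(y_{(1)})S(x_{(1)})\otimes x_{(2)}=\varepsilon(y)\,\ell(x).
\end{aligned}$$

Thus $\mathrm b\Phi=\ell\partial$ on balanced tensors. In particular, **if $z$ is balanced and $\partial z=0$, then $\Phi(z)$ is a twisted 2-cycle of $B$.**

### Step 2. The cycles

Let $a\in A_{\lambda,\lambda}$ with $\varepsilon(a)=1$. Put

$$a'=S(a)\in A_{-\lambda,-\lambda},\qquad h=aa'\in A_{0,0},\qquad \zeta=aS(a_{(1)})\otimes a_{(2)}a'.$$

By (1), $\zeta$ lies in $\sum_\nu A_{\lambda-\nu,0}\otimes A_{\nu-\lambda,0}$ and $\ell(h)$ lies in $\sum_\nu A_{-\nu,0}\otimes A_{\nu,0}$. So both are balanced.

The key point is that $S(h)=S^2(a)S(a)=h$, by (2). It follows that

$$\partial\zeta=h-h+h=h,\qquad \partial\ell(h)=h-1+S(h)=2h-1.\tag{5}$$

Since $\partial(1\otimes1)=1$, this exhibits $2h$ as a boundary in two ways. Their difference

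$$\boxed{\,z(a)=2\zeta-\ell(h)-1\otimes1\,}\tag{6}$$

is balanced and satisfies $\partial z(a)=0$. By Step 1, $\Phi(z(a))$ is a twisted 2-cycle.

### Step 3. Independence

Define functionals on $B^{\otimes 3}$ by

$$\eta_i(m\otimes x\otimes y)=\varepsilon(m)\,x(F_i)\,y(E_i).$$

Fix $i$ and write $E,F,K$ for $E_i,F_i,K_i$. On $B$, evaluation at $K^{\pm1}$ equals $\varepsilon$. So for $X\in\{E,F\}$ and $x,y\in B$ we have the Leibniz rule

$$(xy)(X)=x(X)\varepsilon(y)+\varepsilon(x)y(X).$$

Together with $\varepsilon\theta=\varepsilon$, this gives

$$\begin{aligned}
\eta_i\mathrm b(m\otimes x\otimes y\otimes w)=\varepsilon(m)\big[\,&\varepsilon(x)y(F)w(E)-(xy)(F)w(E)\\
&+x(F)(yw)(E)-x(F)y(E)\varepsilon(w)\big]=0.
\end{aligned}$$

Hence $\eta_i$ descends to $HH_2^\theta(B)$. By (4), its value on $\Phi(z(a))$ is $z(a)(F\otimes E)$, which we now compute.

Put $\kappa=q^{(\alpha_i,\lambda)}$, so that $a(K^{-1})=a'(K)=\kappa^{-1}$. By (2), both $a$ and $a'$ vanish at $E$ and $F$. Thus $(ax)(F)=\kappa^{-1}x(F)$ and $(ya')(E)=\kappa^{-1}y(E)$ for all $x,y\in A$. Since $S(F)=-KF$, we obtain

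$$\zeta(F\otimes E)=\kappa^{-2}a(S(F)E)=-\kappa^{-1}a(FE).$$

Next, $a\otimes a'$ kills the two middle terms of

$$\Delta(FE)=FE\otimes K+F\otimes E+K^{-1}E\otimes FK+K^{-1}\otimes FE,$$

and $S(FE)=S(E)S(F)=EF$. Therefore

$$\ell(h)(F\otimes E)=h(S(F)E)=-h(FE)=-\kappa^{-1}\big(a(FE)+a(EF)\big).$$

The term $1\otimes1$ contributes nothing, so

$$\eta_i\big(\Phi(z(a))\big)=\kappa^{-1}a(EF-FE)=\frac{1-q^{-2(\alpha_i,\lambda)}}{q_i-q_i^{-1}}.\tag{7}$$

For $a=a_k$ we have $\lambda=\omega_k$, and (7) equals $q_i^{-1}\delta_{ik}$. Hence the classes of $\Phi(z(a_1)),\dots,\Phi(z(a_r))$ are linearly independent in $HH_2^\theta(B)$. ∎

## 4. Complements

Neither statement in this section is needed for the theorem.

### The opposite quotient

Theorem 7.6 of [M1] also states the bound for

$$\mathbb C_q[T\backslash G]=\{x\in A:\ x(K_iX)=x(X)\text{ for all }i,X\}=S(B).$$

This requires no second computation.

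**Proposition 1.** $HH_n^\theta(\mathbb C_q[T\backslash G])\cong HH_n^\theta(\mathbb C_q[G/T])$ for all $n$.

*Proof.* Consider the bijection $R:B^{\otimes(n+1)}\to S(B)^{\otimes(n+1)}$ given by

$$R(x_0\otimes\dots\otimes x_n)=\theta S(x_0)\otimes S(x_n)\otimes\dots\otimes S(x_1).$$

Since $S$ reverses products, $d_jR=Rd_{n-j}$ for $0<j\le n$. The same holds for $j=0$, because $S(K_{2\rho})=K_{2\rho}^{-1}$ implies $\theta S\theta=S$. Thus $\mathrm bR=(-1)^nR\,\mathrm b$. ∎

### Generalized flag manifolds

For $\Sigma\subset\{1,\dots,r\}$, let $H\subset U$ be the Hopf subalgebra generated by all $K_i^{\pm1}$ and by $E_j,F_j$ for $j\in\Sigma$. The corresponding flag algebra is the $\theta$-stable subalgebra

$$B_\Sigma=\{x\in A:\ x(XY)=x(X)\varepsilon(Y)\text{ for all }X\in U,\ Y\in H\}\subset B.$$

The theorem of [M2] states that $HH_2^\theta(B_\Sigma)\ne0$ when $\Sigma$ is a proper subset. Our cycles give the following bound, which the methods of [M2] would also yield.

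**Proposition 2.** $\dim HH_2^\theta(B_\Sigma)\ge r-|\Sigma|$.

*Proof.* For $k\notin\Sigma$, take $a=a_k$ to be the diagonal coefficient of the highest weight vector of $V(\omega_k)$. It suffices to show that $\Phi(z(a))\in B_\Sigma^{\otimes3}$, since these cycles are independent even in $HH_2^\theta(B)$.

For $j\in\Sigma$, neither $\omega_k+\alpha_j$ nor $\omega_k-\alpha_j$ is a weight of $V(\omega_k)$. So there is a character $\chi$ of $H$ with

$$a(YXY')=\chi(Y)a(X)\chi(Y')\qquad(Y,Y'\in H).$$

Regard tensors as multilinear forms on $U$. Call $t\in A\otimes A$ *basic* if, for all $Y\in H$,

$$t(XY,X')=t(X,X'Y)=t(Y_{(1)}X,Y_{(2)}X')=\varepsilon(Y)\,t(X,X').$$

Since $\Phi(t)(Z,X,X')=t\big(S(Z)_{(1)}X,\,S(Z)_{(2)}X'\big)$, the map $\Phi$ sends basic tensors into $B_\Sigma^{\otimes3}$. Now

$$\zeta(X,X')=a(X_{(1)})\;a\big(S(X_{(2)})X'_{(1)}\big)\;a\big(S(X'_{(2)})\big).$$

Each of the three substitutions multiplies this expression by $\chi(Y_{(1)})\chi(S(Y_{(2)}))=\varepsilon(Y)$, so $\zeta$ is basic. The same identity shows that $h(YXY')=\varepsilon(Y)h(X)\varepsilon(Y')$. Hence $\ell(h)(X,X')=h(S(X)X')$ is basic too, and so is $z(a)$. ∎

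## 5. Comparison with the earlier proof

| Task | In [M1] | Here |
|---|---|---|
| Handle the twist | Modular conjugation of projections and quantum traces (§3) | $\theta=S^2$ on $B$, and three face identities |
| Produce cycles in $B$ | Unitary matrix units, projections, a modified Chern character, the normalized complex (§§2.3, 3, 4.1, 5.1) | The two identities (5) |
| Compute the pairing | Nine lemmas and propositions, with sums over up to six indices (§6) | Two evaluations, giving $a(EF-FE)$ |

The classes themselves are not new. If $a=u^m_m$ is a diagonal coefficient of weight $\lambda$, expanding the coproducts gives

$$\Phi(z(a))=q^{-(2\rho,\lambda)}\,C(\mathsf N^m_m)-1\otimes1\otimes1$$

in the notation of [M1]. The saving comes from never making this expansion: both the cycle condition and the pairing are checked before lifting. It does not come from restricting to convenient weights. Formula (7) holds for every weight $\lambda$, and it recovers the pairing of [M1, Proposition 6.11] for all the projections $\mathsf N^m_m$.
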